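\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cJ}{{\mathcal{J}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Renormalization of Jacobi matrices]
{A short proof of the contraction theorem for the renormalization
of Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peherstorfer, Volberg and Yuditskii showed that the renormalization of
Jacobi matrices by a sufficiently hyperbolic polynomial $T$ with real
Julia set is a contraction in the operator norm. We give a short
self-contained proof. The renormalized matrix is written as $RMR^{-1}$,
where $M$ and $R^*R$ are the companion matrix and the Hermite matrix of
$T-w$, with the given Jacobi matrix put in place of $w$. Both are affine
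in $w$, and positivity forces their slopes to be small. We obtain the
Lipschitz constant $7/(\tau-1)$, where $\tau$ is the least modulus of a
critical value of $T$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a real polynomial of degree $d\ge2$ with real Julia
set, scaled so that the full preimage of $[-1,1]$ satisfies
\begin{equation}\label{norm}
T^{-1}([-1,1])\subset[-1,1].
\end{equation}
We assume that $T$ is expanding (hyperbolic), which in this scale means
$$
\tau:=\min\{|T(c)|:\ T'(c)=0\}>1.
$$

We write $|k\rangle$ for the standard basis of $l^2(\bbZ)$ and
$X_{jk}=\langle j|X|k\rangle$ for the entries of an operator $X$. A
Jacobi matrix is a real symmetric three-diagonal matrix $J$, with
coefficients $q_k=J_{kk}$ and $p_k=J_{k,k-1}$. The Jacobi matrices with
spectrum in $[-1,1]$, that is, of norm at most one, form a convex set
$\cJ$. Let $V$ be the isometry $V|k\rangle=|dk\rangle$.

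Our purpose is to give a simple proof of the main theorem of
Peherstorfer, Volberg and Yuditskii \cite[Theorem 1.1]{PVY}, in the
following explicit form.

\begin{theorem}\label{main}
There is a map $\tilde J\mapsto J=J(\tilde J)$ of $\cJ$ into itself such
that the spectrum of $J$ lies in $T^{-1}([-1,1])$ and, for $z$ outside
this set, the Renormalization Equation
\begin{equation}\label{RE}
V^*(z-J)^{-1}V=(T(z)-\tilde J)^{-1}\,T'(z)/d
\end{equation}
holds. This map satisfies
\begin{equation}\label{lip}
\|J(\tilde J_1)-J(\tilde J_2)\|\le
\frac{7}{\tau-1}\,\|\tilde J_1-\tilde J_2\|.
\end{equation}
In particular, for every $T$ with $\tau\ge10$ it is a contraction with
the constant $\kappa=7/9$.
\end{theorem}

For completeness we also derive its principal application,
\cite[Theorem 1.2]{PVY}.

\begin{theorem}\label{lp}
Suppose that $\tau>8$, and let $\omega$ be the equilibrium measure of the
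Julia set of $T$. Then the recurrence coefficients of the polynomials
orthonormal with respect to $\omega$ are uniform limits of periodic
sequences.
\end{theorem}

\noindent{\bf Remarks.}
1) The only earlier proof of the contraction theorem that we know is the
one in \cite{PVY} and in its preliminary version \cite{PVY0}. There $J$
is assembled from $d\times d$ blocks. Each block is recovered by inverse
spectral theory from a polynomial that interpolates continued fractions
at the critical points of $T$. Equation \eqref{RE} is verified with a
Schur complement, polynomials of the second kind and the Wronskian
identity. The entries inside the blocks and those joining the blocks are
then estimated separately.

None of these steps is needed here. We define $J$ by one formula,
\eqref{defJ}, and read all the estimates from the two identities
\eqref{id1} and \eqref{id2}. This includes the estimate of the main
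diagonal, which is not written out in \cite{PVY}.

\medskip

2) The ingredients have a history. On the half-line, \eqref{RE} is solved
by pulling a measure back under $T$ and orthogonalizing polynomials
\cite{BGH,GVA,BGVY}, and \eqref{defJ} is an operator form of that
procedure. Triangular factorization was used for coverings of degree two
in \cite[Section 6.4]{PVY} and \cite{PY}, see also \cite{Kn}. It is
classical that the Hermite matrix symmetrizes the companion matrix.
Conjugating the latter by a factor of the former is a known device for
determinantal representations \cite{GKVW,CW}. Finally, comparing two
diagonals in \eqref{id2} is a finite version of the usual computation
with a Lax equation; a flow of Lax type was applied to the present
problem in \cite{BGVY}. What we add is the observation that, in these
terms, all the smallness needed for the theorem comes from the positivity
of an affine matrix function (Lemma \ref{affine}).

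\medskip

3) Bellissard's problem asks for the conclusion of Theorem \ref{lp} for
all $\tau>1$. It is reported as open in \cite{EKLY}, and we do not treat
it here.

\section{Renormalization equation}

We begin with a number $w\in(-\tau,\tau)$ in place of $\tilde J$. The $d$
roots of $T(y)=w$ are simple, because $w$ is not a critical value. They
are real for $w=0$ by \eqref{norm}, and since they never collide, they
stay real on the whole interval. So the space $\cP$ of polynomials of
degree less than $d$ can be viewed as the space of all functions on the
real fibre $T^{-1}(w)$, with the inner product
$$
\langle f,g\rangle_w=\frac1d\sum_{T(y)=w}f(y)\overline{g(y)}.
$$

We give $\cP$ the fixed inner product $\langle\cdot,\cdot\rangle_0$ and
the orthonormal basis $P_0=1,P_1,\dots,P_{d-1}$, where $P_j$ is real, of
degree $j$, with positive leading coefficient. Define operators $G(w)$
and $M(w)$ in $\cP$ by
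$$
\langle G(w)f,g\rangle_0=\langle f,g\rangle_w,\qquad
M(w)f=yf(y)\bmod (T(y)-w).
$$
These are the Hermite matrix and the companion matrix of $T-w$, written
in the basis $\{P_j\}$. On the fibre, $M(w)$ is multiplication by the
real variable $y$. Hence its spectrum is $T^{-1}(w)$, and
\begin{equation}\label{sym}
G(w)>0,\qquad G(w)M(w)\ \text{is self-adjoint}.
\end{equation}

\begin{lemma}\label{affine}
We have
$$
G(w)=I+wB,\qquad M(w)=M(0)+wE,\qquad \|E\|\le\|B\|\le1/\tau.
$$
Here $BP_0=0$, and $Ef=\beta\langle f,P_{d-1}\rangle_0P_0$ with a real
constant $\beta$.
\end{lemma}

\begin{proof}
By Newton's identities, the power sums of order less than $d$ of the
roots of $T-w$ do not involve its constant term. So the mean of any
$h\in\cP$ over the fibre $T^{-1}(w)$ is independent of $w$.

Write $P_jP_k=h_0+h_1T$ with $h_0,h_1\in\cP$. On the fibre this equals
$h_0+wh_1$, so $G(w)=I+wB$ with a real symmetric matrix $B$. If $j=0$,
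then $h_1=0$, and thus $BP_0=0$. Since $I+wB>0$ for all
$w\in(-\tau,\tau)$, we get $\|B\|\le1/\tau$.

For $j<d-1$ we have $M(w)P_j=yP_j$. Writing $yP_{d-1}=h+\beta T$ with
$h\in\cP$, we get $M(w)P_{d-1}=h+\beta w$. This gives the form of $M(w)$.
It also shows that the mean of $yP_{d-1}$ over the fibre has slope
$\beta$ in $w$. That mean is $\langle G(w)P_{d-1},y\rangle_0$, so
$\beta=\langle BP_{d-1},y\rangle_0$. As $|y|\le1$ on $T^{-1}(0)$, we
conclude that $\|E\|=|\beta|\le\|B\|$.
\end{proof}

Next we recall the Cholesky factorization in $l^2(\bbZ)$. Let $H_k$ be
the closed span of $\{|j\rangle:j\le k\}$. Call a real, bounded,
invertible matrix $R$ \emph{triangular} if $RH_k=H_k$ and $R_{kk}>0$ for
all $k$. Such matrices vanish below the main diagonal. They form a group,
on which $R\mapsto R_{kk}$ is multiplicative.

\begin{lemma}\label{chol}
Every real, bounded, positive, invertible matrix $G$ equals $R^*R$ for a
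unique triangular $R$.
\end{lemma}

\begin{proof}
Each of the closed subspaces $G^{1/2}H_k$ has codimension one in the
next. Their intersection is trivial and their union is dense. Hence real
unit vectors $u_k\in G^{1/2}H_k\ominus G^{1/2}H_{k-1}$ form an
orthonormal basis. Put $Uu_k=|k\rangle$ and $R=UG^{1/2}$, choosing the
signs of the $u_k$ so that $R_{kk}>0$. The quotient of two triangular
factors of $G$ is triangular and unitary, hence equal to $I$.
\end{proof}

Now we replace $w$ by $\tilde J\in\cJ$. Identify $l^2(\bbZ)\otimes\cP$
with $l^2(\bbZ)$ by $|s\rangle\otimes P_j=|sd+j\rangle$, so that
$Vx=x\otimes P_0$. Substituting $\tilde J$ in the entries of a continuous
$d\times d$ matrix function on $[-1,1]$ gives an operator in this space,
and the substitution respects products and adjoints. In particular, put
\begin{equation}\label{GM}
G=I+\tilde J\otimes B,\qquad M=I\otimes M(0)+\tilde J\otimes E.
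\end{equation}
Since $\|G-I\|\le1/\tau<1$, we can write $G=R^*R$ with $R$ triangular,
and
\begin{equation}\label{normR}
\|R^{\pm1}\|^2=\|G^{\pm1}\|\le\frac{\tau}{\tau-1}.
\end{equation}

\begin{theorem}\label{exist}
The operator
\begin{equation}\label{defJ}
J=J(\tilde J):=RMR^{-1}
\end{equation}
is a Jacobi matrix with spectrum in $T^{-1}([-1,1])$, and it satisfies
\eqref{RE}.
\end{theorem}

\begin{proof}
The operator $M(0)$ raises degrees by at most one. The operator
$\tilde J\otimes E$ sends $|sd-1\rangle$ into $H_{sd}$ and annihilates
the other basis vectors. Thus $MH_k\subset H_{k+1}$, and so
$JH_k\subset H_{k+1}$. Also $J=(R^{-1})^*(GM)R^{-1}$ is real, and it is
self-adjoint by \eqref{sym}. Therefore it is three-diagonal.

Since $BP_0=0$, we have $GV=V$, that is,
$R|sd\rangle=(R^{-1})^*|sd\rangle$ for all $s$. The left side vanishes at
indices greater than $sd$, and the right side at indices less than $sd$.
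Their entries at $sd$ are positive and reciprocal. So both sides equal
$|sd\rangle$, which gives
\begin{equation}\label{RV}
R^{-1}V=V,\qquad V^*R=V^*.
\end{equation}

Let $z\notin T^{-1}([-1,1])$. Then $(z-M(w))^{-1}$ exists and is
continuous for $w\in[-1,1]$. Hence $z-M$ and $z-J$ are invertible, and by
\eqref{RV}
$$
V^*(z-J)^{-1}V=V^*(z-M)^{-1}V=\phi(\tilde J),\qquad
\phi(w):=\langle(z-M(w))^{-1}P_0,P_0\rangle_0.
$$
As $G(w)P_0=P_0$, the last inner product may be replaced by
$\langle\cdot,\cdot\rangle_w$. Thus
\begin{equation}\label{mean}
\phi(w)=\frac1d\sum_{T(y)=w}\frac1{z-y}=\frac{T'(z)/d}{T(z)-w},
\end{equation}
and \eqref{RE} follows.
\end{proof}

\noindent{\bf Remark.}
From \eqref{defJ} we have
\begin{equation}\label{pk}
p_k=M_{k,k-1}\,R_{kk}/R_{k-1,k-1},\qquad M_{sd,sd-1}=\beta\tilde p_s,
\end{equation}
and $M_{k,k-1}>0$ if $d\nmid k$. The number $\beta$ has the sign of the
leading coefficient $t$ of $T$. So for $t>0$ the map preserves the
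customary conditions $p_k>0$ or $p_k\ge0$. For $t<0$ signs have to be
allowed, because the $(1,0)$ entry of \eqref{RE} forces
$t\,p_1\cdots p_d=\tilde p_1$ as $z\to\infty$.

\section{Proof of the main theorem}

By Theorem \ref{exist} and \eqref{norm}, formula \eqref{defJ} maps $\cJ$
into itself and solves \eqref{RE}. It remains to prove \eqref{lip}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_i,M_i,R_i,J_i$ correspond to $\tilde J_i$, $i=1,2$, and put
$$
\epsilon=\frac{\|\tilde J_2-\tilde J_1\|}{\tau-1},\qquad W=R_2R_1^{-1}.
$$
Directly from the definitions,
\begin{align}
W-(W^{-1})^*&=(R_2^{-1})^*\,(G_2-G_1)\,R_1^{-1},\label{id1}\\
D:=J_2W-WJ_1&=R_2\,(M_2-M_1)\,R_1^{-1}.\label{id2}
\end{align}
By \eqref{GM} and Lemma \ref{affine}, the norms of $G_2-G_1$ and
$M_2-M_1$ are at most $\|\tilde J_2-\tilde J_1\|/\tau$. By \eqref{normR},
both operators \eqref{id1} and \eqref{id2} then have norm at most
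$\epsilon$.

The matrix $W$ is triangular. Put $a_k=W_{kk}>0$. The matrix $(W^{-1})^*$
vanishes above the main diagonal and has diagonal entries $1/a_k$. So
\eqref{id1} gives $|W_{k-1,k}|\le\epsilon$ and $|a_k-1/a_k|\le\epsilon$.
The second inequality puts every $a_k$ in $[1/\lambda,\lambda]$, where
$\lambda\ge1$ is defined by $\lambda-1/\lambda=\epsilon$. Thus
\begin{equation}\label{W}
|W_{k-1,k}|\le\epsilon,\qquad |a_k-a_{k-1}|\le\epsilon,\qquad
1/a_k\le\lambda\le1+\epsilon.
\end{equation}

Let $p_k,q_k$ be the coefficients of $J_1$ and $p'_k,q'_k$ those of
$J_2$. All of them have modulus at most one. The entries $(k,k-1)$ and
$(k,k)$ of $D=J_2W-WJ_1$ give
\begin{align*}
a_{k-1}(p'_k-p_k)&=D_{k,k-1}+(a_k-a_{k-1})\,p_k,\\
a_k(q'_k-q_k)&=D_{kk}+W_{k,k+1}\,p_{k+1}-p'_k\,W_{k-1,k}.
\end{align*}
By \eqref{W}, we get $|p'_k-p_k|\le2\epsilon(1+\epsilon)$ and
$|q'_k-q_k|\le3\epsilon(1+\epsilon)$. Hence
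$$
\|J_2-J_1\|\le\sup_k|q'_k-q_k|+2\sup_k|p'_k-p_k|\le7\epsilon(1+\epsilon).
$$
Finally, cut the segment from $\tilde J_1$ to $\tilde J_2$ into $N$ equal
parts and apply this bound to each part. We obtain
$\|J_2-J_1\|\le7\epsilon(1+\epsilon/N)$, and $N\to\infty$ gives
\eqref{lip}.
\end{proof}

\section{Proof of Theorem \ref{lp}}

We use Brolin's theorem \cite{Br}: if a point $x$ has an infinite
backward orbit under a polynomial $T$ of degree $d\ge2$, then the
measures $d^{-n}\sum_{T^n(y)=x}\delta_y$ converge weakly to the
equilibrium measure of the Julia set. Here $T^n$ is the $n$-th iterate,
and roots are counted with multiplicity. In our case the theorem applies
to $x=0$, which has $d^n$ distinct preimages under $T^n$.

\begin{proof}
As in \cite{PVY}, we iterate the renormalization. Put $J_0=0$ and
$J_{n+1}=J(J_n)$. Since $\tau>8$, the map is a contraction, and $J_n$
converges in norm to some $J_\infty\in\cJ$.

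If $\tilde J$ commutes with the shift by $m$, then $G$ and $M$ commute
with the shift by $dm$. So does $R$, by uniqueness in Lemma \ref{chol},
and so does $J(\tilde J)$. Hence $J_n$ has period $d^n$. The sequences
$q_k$ and $|p_k|$ of $J_\infty$ are therefore uniform limits of periodic
sequences.

By \eqref{mean}, the $(0,0)$ entry of \eqref{RE} and induction, the
spectral measure of $J_n$ at $|0\rangle$ is
$d^{-n}\sum_{T^n(y)=0}\delta_y$. So the spectral measure of $J_\infty$ at
$|0\rangle$ is $\omega$. By \eqref{pk}, $p_0=0$ for every $J_n$, and thus
for $J_\infty$. Hence $\omega$ is the spectral measure of the half-line
block of $J_\infty$ with indices $k\ge0$. Its support is infinite, so
$p_k\ne0$ for $k\ge1$. Consequently $\{q_k\}_{k\ge0}$ and
$\{|p_k|\}_{k\ge1}$ are the recurrence coefficients of $\omega$.
\end{proof}

\section{Concluding remarks}

Equation \eqref{RE} has $2^{d-1}$ branches of solutions, and the
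contraction theorem of \cite{PVY} is proved for the branch denoted there
by $J(\delta_-,\tilde J)$. We check that \eqref{defJ} is the same branch.
This is not used above.

Let $J_-(k)$ and $\tilde J_-(k)$ denote compressions to $H_k$. The matrix
$R$ preserves $H_{sd+d-1}$ and fixes $|sd+d\rangle$. Hence
$J_-(sd+d-1)=R\,M(\tilde J_-(s))\,R^{-1}$ on $H_{sd+d-1}$. As in Theorem
\ref{exist}, this operator has spectrum in $T^{-1}([-1,1])$, and
$$
\langle sd|(z-J_-(sd+d-1))^{-1}|sd\rangle=m_s(T(z))\,T'(z)/d,\qquad
m_s(w):=\langle s|(w-\tilde J_-(s))^{-1}|s\rangle.
$$
In \cite{PVY} the branches are distinguished by the values $T^{(s)}(c)$
at the critical points $c$ of $T$. Here $T'/(dT^{(s)})$ is the first
diagonal entry of $(z-J^{(s)})^{-1}$, and $J^{(s)}$ is the block of $J$
with indices $sd,\dots,sd+d-1$. The Schur complement formula turns the
last display into
$$
\frac1{m_s(T(z))}=T^{(s)}(z)-\frac{T'(z)}{d}\,p_{sd}^2\,
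\langle sd-1|(z-J_-(sd-1))^{-1}|sd-1\rangle.
$$
The resolvent on the right is regular at each critical point $c$. So
$1/T^{(s)}(c)=m_s(T(c))$ for all $s$ and $c$, which is the condition
defining the branch $\delta_-$.

\end{document}
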